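\documentclass[12pt]{amsart}
\usepackage{amssymb,times,fullpage}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\tM}{\widetilde{M}}
\newcommand{\dbar}{\partial_{\bar z}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Symplectic pairs and aspherical four-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 57K43, 57R30, 53C42; Secondary 53C12, 53C15, 53D35}

\begin{abstract}
We prove that a closed four-manifold with a symplectic pair is aspherical, unless one of its two characteristic foliations is a fibration by spheres. In particular, $S^2\times S^2$ is the only simply connected example. We also prove analogues for symplectic pairs of the theorems of Novikov and Thurston on taut foliations: all leaves are $\pi_1$-injective, and in the aspherical case the Euler classes of the foliations satisfy the Milnor--Wood inequality on every singular surface. This yields a topological version of the classification of K\"ahler pairs which requires no integrability. There are applications to minimal foliations, to geometrically formal four-manifolds and to contact pairs.
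\end{abstract}

\maketitle

\section{Introduction}

{\it Symplectic pairs} appeared in the work of Kotschick and Morita~\cite{KM}, and were studied systematically by Bande and Kotschick~\cite{BK1} as the even-degree counterparts of contact pairs. On a four-manifold such a pair consists of two closed two-forms $\omega_1$, $\omega_2$ of square zero whose product vanishes nowhere. Their kernels are complementary foliations, and $\omega_1\pm\omega_2$ are symplectic forms for the two orientations. Flat surface bundles with area-preserving holonomy are examples, and further ones come from Thurston geometries and from fiber sums along compact leaves~\cite{BK1}.

A suitable metric turns both $\omega_1+\omega_2$ and $\omega_1-\omega_2$ into almost K\"ahler structures. When these are integrable one speaks of a {\it K\"ahler pair}. Bande and Kotschick~\cite{BK2} showed that a surface of non-negative Kodaira dimension with a K\"ahler pair is a quotient of $\C\times\C$, $\C\times\mathbb{H}$ or $\mathbb{H}\times\mathbb{H}$. Like their classification of normal contact pairs, this rests on Kotschick's theorem~\cite{Ko} that a compact surface which is complex for both orientations is geometrically ruled, or has vanishing Chern numbers, or is covered by the bidisk. For symplectic pairs in general no structure theorem has been available. The best results are due to Bande and Ghiggini~\cite{BG}, who proved that the symplectic forms $\omega_1\pm\omega_2$ are minimal, and classified the pairs admitting an embedded symplectic sphere of non-negative self-intersection. This left open, for example, which simply connected four-manifolds carry symplectic pairs, and whether the fundamental group is restricted at all.

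In this paper we show that the topology of K\"ahler pairs is to a large extent a consequence of the symplectic pair alone. Our main result, Theorem~\ref{t:main}, is that {\it a closed four-manifold with a symplectic pair is either aspherical or a flat $S^2$-bundle whose fibers are the leaves of one of the two foliations}. So the fundamental group is a surface group or a four-dimensional Poincar\'e duality group, and the only simply connected example is $S^2\times S^2$ with a product pair.

We go on to show that the two foliations behave like taut foliations of three-manifolds. In analogy with Novikov's theorem~\cite{Nov}, every leaf is $\pi_1$-injective. Moreover, in the universal covering two leaves of different foliations meet at most once (Theorem~\ref{t:leaves}). In analogy with the inequalities of Thurston~\cite{Th} and Gabai~\cite{Ga}, in the aspherical case the Euler class of either foliation is at most $2\gamma-2$ on any map from a surface of genus $\gamma\geq 1$ (Theorem~\ref{t:MW}). It follows that the simplicial volume is at least four times the Euler characteristic, and we obtain in Theorem~\ref{t:tri} a trichotomy for all symplectic pairs which parallels that of~\cite{Ko}. Among the applications is the fact that a simply connected geometrically formal four-manifold with indefinite intersection form is diffeomorphic to $S^2\times S^2$.

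The proofs use minimal surfaces in place of the classification of complex surfaces. Although the metric is in general far from being a local product, the two components of the differential of a minimal surface behave like differentials of harmonic maps between surfaces, so that one can count zeros as Eells and Wood~\cite{EW} did for such maps. In essence this is Webster's theorem~\cite{We} on the complex points of minimal surfaces in K\"ahler surfaces, applied for both orientations at once. Versions of Webster's theorem without integrability were studied by Chen and Tian~\cite{CT} and by Ma~\cite{Ma}. We prove directly the statement we need.

\section{Definitions and background}\label{s:back}

Throughout, $M$ is a closed connected smooth four-manifold, and $\tM$ is its universal covering.

\subsection{Symplectic pairs}\label{ss:pairs}

The basic reference for this subsection is~\cite{BK1}.

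\begin{definition}[\cite{KM,BK1}]
A symplectic pair on $M$ consists of closed two-forms $\omega_1$, $\omega_2$ with $\omega_1^2=\omega_2^2=0$ for which $\omega_1\wedge\omega_2$ has no zeros.
\end{definition}

We orient $M$ by $\omega_1\wedge\omega_2$. The plane fields $\FF_1=\ker\omega_2$ and $\FF_2=\ker\omega_1$ are integrable and complementary. They are called the {\it characteristic foliations}. The form $\omega_j$ is an area form on $\FF_j$, and we write $e_j\in H^2(M;\Z)$ for the Euler class of $\FF_j$ with this orientation.

An {\it associated metric} is a metric $g=g_1\oplus g_2$ on $\FF_1\oplus\FF_2$ such that $g_j$ has area form $\omega_j$. Such metrics exist, and we fix one. Let $J_j$ be the rotation by a right angle in $\FF_j$. The almost complex structure $J=J_1\oplus J_2$ is compatible with $\omega_1+\omega_2$, and has first Chern class $c_1=e_1+e_2$. We shall often change the sign of one of the $\omega_j$. This gives another symplectic pair with the same foliations and the same associated metric, while $J_j$ and $e_j$ change sign.

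Locally there are complex one-forms $\theta_1$ and $\theta_2$, vanishing on $\FF_2$ and $\FF_1$ respectively, with
$$
g=|\theta_1|^2+|\theta_2|^2 \ ,\qquad \omega_j=\tfrac{i}{2}\,\theta_j\wedge\bar\theta_j \ .
$$
Each is unique up to multiplication by a function of modulus one.

\begin{proposition}\label{p:structure}
There are local real one-forms $\eta_j$ and complex functions $p_j$, $q_j$ such that
\begin{equation}\label{eq:structure}
d\theta_j=i\eta_j\wedge\theta_j+\tau_j\wedge\bar\theta_j \ ,\qquad
\tau_1=p_1\theta_2+q_1\bar\theta_2 \ ,\qquad \tau_2=p_2\theta_1+q_2\bar\theta_1 \ .
\end{equation}
\end{proposition}
\begin{proof}
Since $\FF_2$ is integrable, $d\theta_1=\rho\wedge\theta_1+\tau_1\wedge\bar\theta_1$ for some complex one-forms $\rho$ and $\tau_1$. We may drop the $\bar\theta_1$-component of $\tau_1$, and absorb its $\theta_1$-component into $\rho$. The equation $d\omega_1=0$ reads $(\rho+\bar\rho)\wedge\theta_1\wedge\bar\theta_1=0$, so $\rho+\bar\rho=c\theta_1+\bar c\bar\theta_1$ for a function $c$. Replacing $\rho$ by $\rho-c\theta_1$ makes it purely imaginary. The same argument applies to $\theta_2$.
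\end{proof}

\subsection{Minimal surfaces}\label{ss:minimal}

By a {\it minimal surface} we mean a non-constant, weakly conformal harmonic map from a connected Riemann surface. We need three classical existence results, valid for any Riemannian metric on $M$.

\begin{theorem}[\cite{SU1}]\label{t:SU1}
If $\tM$ is not contractible, then there is a minimal surface $S^2\to M$.
\end{theorem}

\begin{theorem}[\cite{SU2}, see also~\cite{SY}]\label{t:SU2}
Let $f\colon\Sigma\to M$ be a map from a closed oriented surface of positive genus, under which no essential simple closed curve becomes null-homotopic. Then, for some conformal structure on $\Sigma$, there is a minimal surface $\Sigma\to M$ with the same action on fundamental groups as $f$.
\end{theorem}

\begin{theorem}[\cite{Mo,HH}]\label{t:Plateau}
Let $\Gamma\subset\tM$ be a piecewise smooth Jordan curve. There is a continuous map $f$ of finite energy from the closed disk to $\tM$ which is a minimal surface in the interior and maps the boundary homeomorphically onto $\Gamma$. It is smooth up to the boundary, except possibly at the preimages of the corners of $\Gamma$.
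\end{theorem}

We also use the similarity principle of Carleman, Bers and Vekua.

\begin{proposition}\label{p:sim}
Let $u$ be a locally Lipschitz complex function on a domain in $\C$, and suppose that $|\dbar u|\leq c|u|$ almost everywhere, with $c$ locally bounded. Then locally $u=e^wh$ with $w$ continuous and $h$ holomorphic. In particular, either $u$ vanishes identically, or its zeros are isolated and have positive winding numbers.
\end{proposition}

Here $w$ is the Cauchy transform of $\dbar u/u$ on a small disk, the quotient being set equal to zero where $u$ vanishes.

\subsection{Holomorphic curves}\label{ss:curves}

The following statement combines results of McDuff, Taubes and Liu.

\begin{theorem}[\cite{McD1,McD2,Liu,MS}]\label{t:ruled}
Let $J$ be compatible with a symplectic form on $M$, and let $C$ be the class of a somewhere injective $J$-holomorphic map from a closed connected Riemann surface. If $c_1(C)\geq 1$, then one of the following holds:
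\begin{enumerate}
\item $C$ is represented by an embedded symplectic sphere of self-intersection $-1$, and $c_1(C)=1$,
\item $M$ is rational or ruled, possibly blown up, and some class $A$ with $c_1(A)\in\{2,3\}$ is a sum of classes of $J$-holomorphic spheres.
\end{enumerate}
\end{theorem}

Indeed, the curve can be perturbed to a symplectic surface with positive double points, and these can be resolved. By~\cite[Theorem 1.4]{MS}, a connected embedded symplectic surface with $c_1\geq 1$ is an exceptional sphere unless $M$ is a blowup of a rational or ruled manifold. In that case one takes for $A$ the class of a line or of a fiber, which has a non-zero Gromov--Witten invariant in genus zero.

\section{Minimal surfaces and asphericity}\label{s:asph}

From now on $M$ carries a symplectic pair and an associated metric. Let $f$ be a smooth map from a Riemann surface $\Sigma$ to $M$ or to $\tM$. In a local coordinate $z=x+iy$ we put
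$$
a_j=\theta_j(f_z) \ ,\qquad b_j=\bar\theta_j(f_z) \ ,\qquad\text{so that}\qquad f^*\theta_j=a_j\,dz+\bar b_j\,d\bar z \ .
$$
Then $a_j\,dz$ and $b_j\,dz$ define global sections of the complex line bundles $K_\Sigma\otimes f^*\FF_j$ and $K_\Sigma\otimes f^*\overline{\FF}_j$ respectively. Changing the sign of $\omega_j$ interchanges $a_j$ and $b_j$, and $f$ is $J$-holomorphic if and only if $b_1=b_2=0$. We have
\begin{equation}\label{eq:energy}
\tfrac12|df|^2=\sum_j\big(|a_j|^2+|b_j|^2\big) \ ,\qquad f^*\omega_j=\big(|a_j|^2-|b_j|^2\big)\,dx\wedge dy \ ,
\end{equation}
and $f$ is weakly conformal if and only if
\begin{equation}\label{eq:conf}
g(f_z,f_z)=a_1b_1+a_2b_2=0 \ .
\end{equation}
As usual, these formulas show that non-constant $J$-holomorphic maps are minimal surfaces.

All our results depend on the following calculation.

\begin{proposition}\label{p:CR}
If $f$ is a minimal surface, then each of the four functions $u=a_1,a_2,b_1,b_2$ satisfies
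\begin{equation}\label{eq:CR}
|\dbar u|\leq C\,|df|\,|u| \ ,
\end{equation}
where $C$ depends only on bounds for the forms $\eta_j$ and $\tau_j$.
\end{proposition}
\begin{proof}
By~\eqref{eq:energy} the energy of $f$ on a coordinate disk equals
$$
2\int\big(|a_1|^2+|a_2|^2\big)\,dx\,dy-\int f^*(\omega_1+\omega_2) \ .
$$
The last integral is unchanged by compactly supported variations, because the $\omega_j$ are closed. So the harmonic map $f$ is critical for the first integral.

Consider a compactly supported variation whose variation field $V$ is tangent to $\FF_1$, and put $v=\theta_1(V)$. The derivative of $f^*\theta_j$ is $d(\theta_j(V))+f^*(i_Vd\theta_j)$. Since $\theta_2(V)=0$ and $\tau_1(V)=0$, equation~\eqref{eq:structure} gives
\begin{align*}
\dot a_1&=i\eta_1(V)\,a_1+\partial_zv-i\eta_1(f_z)\,v-\tau_1(f_z)\,\bar v \ ,\\
\dot a_2&=i\eta_2(V)\,a_2+(p_2v+q_2\bar v)\,b_2 \ .
\end{align*}
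We insert this in $\re\int(\bar a_1\dot a_1+\bar a_2\dot a_2)=0$. The terms containing $\eta_j(V)$ are purely imaginary and drop out. Conjugating the terms which contain $v$ and integrating by parts, we obtain
$$
\re\int\bar v\,\Big(-\dbar a_1+i\eta_1(f_{\bar z})\,a_1-\tau_1(f_z)\,\bar a_1+\bar p_2\,a_2\bar b_2+q_2\,\bar a_2b_2\Big)\,dx\,dy=0 \ .
$$
As $v$ is an arbitrary complex function of compact support,
$$
\dbar a_1=i\eta_1(f_{\bar z})\,a_1-\tau_1(f_z)\,\bar a_1+\bar p_2\,a_2\bar b_2+q_2\,\bar a_2b_2 \ .
$$
By~\eqref{eq:conf} we have $|a_2||b_2|=|a_1||b_1|$. Therefore every term on the right is bounded by a multiple of $|df||a_1|$, which is the claim for $a_1$. The other three cases follow by interchanging the two forms of the pair and by changing their signs.
\end{proof}

\begin{corollary}\label{c:degree}
Let $f\colon\Sigma\to M$ be a closed minimal surface of genus $\gamma$, and let $d_j=\langle e_j,f_*[\Sigma]\rangle$. If $a_j\not\equiv 0$, then $d_j\geq 2-2\gamma$. If $b_j\not\equiv 0$, then $d_j\leq 2\gamma-2$.
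\end{corollary}
\begin{proof}
The sections $a_j\,dz$ and $b_j\,dz$ belong to line bundles of degrees $2\gamma-2+d_j$ and $2\gamma-2-d_j$. By Propositions~\ref{p:CR} and~\ref{p:sim}, each of them either vanishes identically, or has only isolated zeros of positive index.
\end{proof}

For spheres the two inequalities are incompatible, and this has the following consequence.

\begin{proposition}\label{p:spheres}
Every minimal sphere in $M$ is $J$-holomorphic after a suitable choice of the signs of $\omega_1$ and $\omega_2$. A non-constant $J$-holomorphic sphere either has $c_1\geq 4$, or is a branched covering of some degree $n\geq 1$ of a spherical leaf of $\FF_1$ or $\FF_2$, in which case it has $c_1=2n$.
\end{proposition}
\begin{proof}
By Corollary~\ref{c:degree}, $a_j\not\equiv0$ implies $d_j\geq 2$, whereas $b_j\not\equiv 0$ implies $d_j\leq-2$. So for each $j$ one of $a_j$, $b_j$ vanishes identically, and we can choose the signs so that $b_1=b_2=0$.

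Now let $f$ be $J$-holomorphic. If neither $a_1$ nor $a_2$ vanishes identically, then $c_1=d_1+d_2\geq 4$. If, say, $a_2\equiv 0$, then $f$ is a non-constant holomorphic map into a leaf $\Lambda$ of $\FF_1$. Thus $\Lambda$ is a sphere and $f$ is a branched covering. The normal bundle of a leaf is flat, and hence trivial in this case. Therefore $c_1[\Lambda]=2$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{t:main}
Let $M$ be a closed connected four-manifold with a symplectic pair. Then exactly one of the following holds:
\begin{enumerate}
\item the leaves of one characteristic foliation are the fibers of an $S^2$-bundle over a closed surface, and the other foliation is a flat connection with area-preserving holonomy, or
\item $M$ is aspherical.
\end{enumerate}
\end{theorem}
\begin{proof}
The two cases exclude each other, since a spherical leaf has positive symplectic area. Suppose that $M$ is not aspherical. By Theorem~\ref{t:SU1} it contains a minimal sphere, which by Proposition~\ref{p:spheres} we may assume to be $J$-holomorphic. Passing to the underlying simple curve, we may also assume that it is somewhere injective.

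We claim that there is a spherical leaf. If not, Proposition~\ref{p:spheres} shows that all non-constant $J$-holomorphic spheres have $c_1\geq 4$. Applying Theorem~\ref{t:ruled} to the one just found, we see that some sum of classes of $J$-holomorphic spheres has $c_1\in\{2,3\}$. This is a contradiction.

Assume then that $\FF_1$ has a spherical leaf. By Reeb stability every such leaf has a neighborhood foliated as $S^2\times D^2$. So the union $U$ of the spherical leaves of $\FF_1$ is open, and the leaves in a component $U_0$ of $U$ all represent the same class $A$. This class satisfies $c_1(A)=2$ and $\omega_2(A)=0$. If $p$ is in the closure of $U_0$, then Gromov compactness provides a connected union of $J$-holomorphic spheres through $p$ with total class $A$. By Proposition~\ref{p:spheres} each non-constant component has $c_1\geq 2$. Hence there is just one, and it is a leaf. It belongs to $\FF_1$ because $\omega_2(A)=0$. Thus $p\in U$, and it follows that $U_0=M$.

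The product neighborhoods now exhibit $M$ as an $S^2$-bundle over the leaf space of $\FF_1$. The foliation $\FF_2$ is transverse to the compact fibers, and is therefore a flat connection. Its holonomy preserves $\omega_1$, since this form is closed with kernel $\FF_2$.
\end{proof}

\begin{corollary}\label{c:group}
The fundamental group of a closed four-manifold with a symplectic pair is either that of a closed oriented surface, or a Poincar\'e duality group of dimension four. In particular it is torsion-free. If it is finite, then the manifold is diffeomorphic to $S^2\times S^2$, and the pair consists of area forms of the two factors.
\end{corollary}
\begin{proof}
Only the last statement needs comment. A closed aspherical four-manifold has infinite fundamental group, so we are in the first case of Theorem~\ref{t:main} and the base is $S^2$. The flat connection then trivializes the bundle.
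\end{proof}

By contrast, every finitely presentable group is the fundamental group of a closed symplectic four-manifold~\cite{Go}. Taking products with spheres, one sees that there is no restriction on the fundamental groups of manifolds with symplectic pairs in higher dimensions.

\section{Polygons and the leaves of the characteristic foliations}\label{s:leaves}

In this section we apply Proposition~\ref{p:CR} to minimal disks in $\tM$. The lifted foliations are again denoted by $\FF_1$ and $\FF_2$.

\begin{definition}
A {\it polygon} with $k>0$ corners is a Jordan curve in $\tM$ made up of $k$ smoothly embedded compact arcs which are tangent alternately to $\FF_1$ and to $\FF_2$. A polygon without corners is a smoothly embedded circle in a leaf.
\end{definition}

The number of corners is even, and all angles are right angles. We parametrize the disk spanning a polygon by the closed upper half-plane together with $\infty$, in such a way that the corners correspond to points $x_1,\ldots,x_k\in\R$. At these points we need only the following consequence of the standard energy decay argument.

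\begin{proposition}\label{p:decay}
Let $f$ be the minimal disk which Theorem~\ref{t:Plateau} provides for a polygon. Then $|df|/|z-x_l|$ is integrable near each $x_l$.
\end{proposition}
\begin{proof}
Assume $x_l=0$ and put $p=f(0)$. Let $E(r)$ be the integral of $|df|^2$ over the half-disk of radius $r$, and let $\ell(r)$ be the length of the image of the semicircle of radius $r$. The Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CL}
\ell(r)^2\leq\pi rE'(r) \ .
\end{equation}
As the energy is finite, $\ell(s)\to 0$ along some sequence $s\to 0$.

For small $r$ the half-disk is mapped into a ball on which the Hessian of $\delta=\dist(p,\cdot)^2$ is at least $g$. Since $f$ is harmonic, we have $\Delta(\delta\circ f)\geq|df|^2$ there. We integrate this over the half-annulus $\Omega$ given by $s\leq|z|\leq r$. By conformality the normal and tangential derivatives of $f$ along $\partial\Omega$ have the same length, and so
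$$
E(r)-E(s)\leq 2\int_{\partial\Omega}\dist(p,f)\,d\lambda \ ,
$$
where $d\lambda$ is the element of length of the image curve. The segment $[-r,r]$ is mapped monotonically onto two arcs meeting at a right angle at $p$. For small $r$ their total length is at most $2\dist(f(-r),f(r))\leq 2\ell(r)$. Together with the image of the outer semicircle they form a loop through $p$ of length at most $3\ell(r)$. The contribution of the inner semicircle tends to zero along our sequence. Using~\eqref{eq:CL} we conclude that
$$
E(r)\leq 18\,\ell(r)^2\leq 18\pi\,rE'(r) \ .
$$
Hence $E(r)=O(r^\varepsilon)$ with $\varepsilon=1/(18\pi)$. By the Cauchy--Schwarz inequality the integral of $|df|/|z|$ over $r/2\leq|z|\leq r$ is $O(r^{\varepsilon/2})$. Summing over dyadic radii completes the proof.
\end{proof}

\begin{proposition}\label{p:polygon}
There is no polygon with two corners. A polygon without corners is null-homotopic in the leaf containing it.
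\end{proposition}
\begin{proof}
Let $f$ be a minimal disk spanning a polygon with $k$ corners, and put
$$
\varphi=g_1(f_z,f_z)=a_1b_1=-a_2b_2 \ .
$$
The quadratic differential $\varphi\,dz^2$ does not depend on the choice of the $\theta_j$. As the image of $f$ is compact, Proposition~\ref{p:CR} gives
\begin{equation}\label{eq:phi}
|\dbar\varphi|\leq C\,|df|\,|\varphi|
\end{equation}
with a uniform constant $C$.

Along a side tangent to $\FF_1$ we have
\begin{equation}\label{eq:side}
a_2+\bar b_2=\theta_2(f_x)=0 \ ,
\end{equation}
and so $\varphi=|b_2|^2$. In the same way $\varphi=-|b_1|^2$ along a side tangent to $\FF_2$. Thus $\varphi$ is real on the boundary, and we extend it by $\varphi(\bar z)=\overline{\varphi(z)}$. The result is a locally Lipschitz quadratic differential on the Riemann sphere with the points $x_1,\ldots,x_k$ removed. Extending $|df|$ by reflection, it satisfies~\eqref{eq:phi} almost everywhere. The same holds near $\infty$ in the coordinate $-1/z$.

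Suppose first that $\varphi\not\equiv 0$. We show that $k\geq 4$. By Proposition~\ref{p:sim} the zeros of $\varphi\,dz^2$ in the punctured sphere are isolated and of positive index. For small $r$ such that $\varphi$ has no zero on $|z-x_l|=r$, let $N_l(r)$ be its winding number along this circle. This is a non-decreasing function of $r$. The square of the canonical bundle of the sphere has degree $-4$, and the zeros outside the $k$ circles count positively. Therefore
\begin{equation}\label{eq:count}
N_1(r)+\ldots+N_k(r)\leq-4 \ .
\end{equation}
So it suffices to show that $N_l(r)\geq-1$ for each $l$.

Assume that $x_l=0$ and that $N_l(r_0)\leq-2$. Then $N_l(r)\leq-2$ for all $r\leq r_0$ for which it is defined. Consider
$$
m(r)=\frac{1}{2\pi}\int_0^{2\pi}\log|\varphi(re^{it})|\,dt \ .
$$
By Proposition~\ref{p:sim} this function is continuous on $(0,r_0]$, and it is locally Lipschitz away from the discrete set of radii of zeros. Applying $2\bar z\dbar=r\partial_r+i\partial_t$ to $\log\varphi$ and taking real parts, we find
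$$
r\partial_r\log|\varphi|=\partial_t\arg\varphi+2\re\big(\bar z\,\dbar\varphi/\varphi\big) \ .
$$
Averaging over circles and using~\eqref{eq:phi} gives, for almost all $r\leq r_0$,
$$
m'(r)\leq-\frac{2}{r}+\frac{C}{\pi}\int_0^{2\pi}|df|(re^{it})\,dt \ .
$$
The last term is integrable over $(0,r_0]$ by Proposition~\ref{p:decay}. Hence $m(r)\geq-2\log r-C'$. By Jensen's inequality the mean of $|\varphi|$ on the circle of radius $r$ is at least $e^{-C'}r^{-2}$, so that $\varphi$ is not integrable near $0$. This is impossible, because $|\varphi|\leq|df|^2$ and $f$ has finite energy. Thus $N_l(r)\geq-1$, and~\eqref{eq:count} gives $k\geq4$.

If $k<4$, we therefore have $a_1b_1=a_2b_2\equiv 0$. We may assume that the polygon has a side tangent to $\FF_1$. By Propositions~\ref{p:CR} and~\ref{p:sim}, one of $a_2$ and $b_2$ vanishes identically, and by~\eqref{eq:side} the other one vanishes along this side. Near a point of the side we extend it by zero to the lower half-plane. The extension is Lipschitz and satisfies the hypothesis of Proposition~\ref{p:sim}, so it vanishes. It follows that $a_2=b_2\equiv0$ on the whole disk, which means that $f$ is everywhere tangent to $\FF_1$. Then there is no side tangent to $\FF_2$, so $k=0$, and $f$ is a null-homotopy inside a leaf.
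\end{proof}

\begin{theorem}\label{t:leaves}
Let $M$ be a closed connected four-manifold with a symplectic pair.
\begin{enumerate}
\item For every leaf $\Lambda$ of $\FF_1$ or $\FF_2$ the homomorphism $\pi_1(\Lambda)\to\pi_1(M)$ is injective.
\item In $\tM$ a leaf of $\FF_1$ and a leaf of $\FF_2$ have at most one point in common.
\item If $M$ is aspherical, then all leaves in $\tM$ are properly embedded planes.
\end{enumerate}
\end{theorem}
\begin{proof}
A surface which is not simply connected contains an essential embedded circle. So by Proposition~\ref{p:polygon} the leaves in $\tM$ are simply connected, which is equivalent to (1).

Suppose that leaves $\Lambda_1$, $\Lambda_2\subset\tM$ of the two foliations both contain the points $p\neq q$. Join $p$ to $q$ by embedded arcs $c_1\subset\Lambda_1$ and $c_2\subset\Lambda_2$. These are nowhere tangent to each other, and so have finitely many points in common. Let $q'$ be the first point of $c_1$ after $p$ which lies on $c_2$. The two subarcs from $p$ to $q'$ form a polygon with two corners, contradicting Proposition~\ref{p:polygon}. This proves (2).

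Every point of $\tM$ has a neighborhood $D^2\times D^2$ on which the foliations are given by the two factors. By (2) a leaf meets such a neighborhood in at most one plaque, and is therefore properly embedded. If $M$ is aspherical, then no leaf is a sphere, and (3) follows.
\end{proof}

\begin{remark}
Theorems~\ref{t:main} and~\ref{t:leaves} do not extend from symplectic to locally conformally symplectic forms. On the Hopf surface $(\C^2\setminus\{0\})/(z\sim 2z)$ consider $\omega_j=\frac{i}{2}|z|^{-2}dz_j\wedge d\bar z_j$. These forms satisfy the algebraic conditions for a symplectic pair, and $\omega_1\pm\omega_2$ are locally conformally symplectic with a common Lee form. However, the manifold is $S^3\times S^1$, and the two compact leaves are tori which are not $\pi_1$-injective.
\end{remark}

\section{Euler classes and the simplicial volume}\label{s:euler}

For embedded surfaces, bounds on the classes $e_1\pm e_2$ in terms of the genus are familiar from the adjunction inequalities of gauge theory. The next result holds for arbitrary continuous maps, and so is a statement about the fundamental group.

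\begin{theorem}\label{t:MW}
Let $M$ be a closed aspherical four-manifold with a symplectic pair. For every map $f\colon\Sigma\to M$ from a closed connected oriented surface of genus $\gamma\geq1$ we have
$$
|\langle e_j,f_*[\Sigma]\rangle|\leq 2\gamma-2 \ ,\qquad j=1,2 \ .
$$
\end{theorem}
\begin{proof}
We use induction on $\gamma$. If an essential simple closed curve becomes null-homotopic in $M$, we compress $\Sigma$ along it. This represents the same class by a surface of genus $\gamma-1$, or by two surfaces of positive genera adding up to $\gamma$. Since spheres in $M$ are null-homologous, the inequality follows.

If there is no such curve, then by Theorem~\ref{t:SU2} we may assume that $f$ is a minimal surface. The homology class is unchanged because $M$ is aspherical. Put $d_j=\langle e_j,f_*[\Sigma]\rangle$. If $a_1b_1=-a_2b_2$ does not vanish identically, then none of the four factors does, and Corollary~\ref{c:degree} gives the result.

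Otherwise, Propositions~\ref{p:CR} and~\ref{p:sim} show that for each $j$ one of $a_j$, $b_j$ vanishes identically. After changing signs, which does not affect $|d_j|$, the map $f$ is $J$-holomorphic. Neither alternative of Theorem~\ref{t:ruled} can occur in an aspherical manifold. Applying that theorem to the underlying simple curve, we get $d_1+d_2\leq0$. If neither $a_1$ nor $a_2$ vanishes identically, then Corollary~\ref{c:degree} gives
$$
2-2\gamma\leq d_1\leq-d_2\leq 2\gamma-2 \ ,
$$
as required.

Finally, if, say, $a_2\equiv 0$, then $f$ is a branched covering of some degree $n$ of a compact leaf $\Lambda$ of $\FF_1$ of genus $h\geq1$. The Riemann--Hurwitz formula gives $|d_1|=n(2h-2)\leq2\gamma-2$. The restriction of $\FF_2$ to $\Lambda$ is the normal bundle of a leaf and is therefore flat, so $|d_2|\leq n(h-1)\leq\gamma-1$ by Milnor's inequality~\cite{Mi}.
\end{proof}

Equality is attained by compact leaves. So a compact leaf has the smallest genus among all maps of closed connected surfaces in its homology class.

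We write $\chi$, $\sigma$ and $\|M\|$ for the Euler characteristic, the signature and the simplicial volume.

\begin{corollary}\label{c:volume}
If $M$ is a closed aspherical four-manifold with a symplectic pair, then $e_1$ and $e_2$ are represented by real singular cocycles of sup norm at most $\frac12$, and
$$
\|M\|\geq4\chi(M)\geq6|\sigma(M)| \ .
$$
\end{corollary}
\begin{proof}
The triangles of an integral singular two-cycle $c$ can be glued along their edges to a closed oriented surface mapping to $M$. A component made of $N$ triangles has Euler characteristic at least $-N/2$. Spherical components are null-homologous, so Theorem~\ref{t:MW} gives $|\langle e_j,c\rangle|\leq\frac12|c|_1$. By scaling and approximation this holds for all real cycles. By the Hahn--Banach theorem the functional $e_j$ on cycles extends to a cochain of sup norm at most $\frac12$, which is a cocycle representing $e_j$. The cup product of these two cocycles has sup norm at most $\frac14$, and represents the Euler class of $TM=\FF_1\oplus\FF_2$. Evaluating it on fundamental cycles gives the first inequality.

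Since $M$ is aspherical, both symplectic forms $\omega_1\pm\omega_2$ are minimal and not ruled. By the theorems of Taubes~\cite{Ta} and Liu~\cite{Liu} their Chern numbers $c_1^2=2\chi\pm3\sigma$ are non-negative. This is the second inequality.
\end{proof}

Gromov~\cite{Gr} asked whether a closed aspherical manifold with zero simplicial volume must have zero Euler characteristic. Corollary~\ref{c:volume} gives a positive answer for four-manifolds with symplectic pairs. Combining it with Theorem~\ref{t:main}, we obtain the counterpart for symplectic pairs of the trichotomy in~\cite{Ko}:

\begin{theorem}\label{t:tri}
A closed connected four-manifold $M$ with a symplectic pair satisfies exactly one of the following:
\begin{enumerate}
\item $M$ is a flat $S^2$-bundle over a surface,
\item $M$ is aspherical and its Chern numbers $c_1^2$ and $c_2$ vanish, or
\item $M$ is aspherical, with positive Euler characteristic and positive simplicial volume.
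\end{enumerate}
\end{theorem}

In the integrable case the signature always vanishes. This part of the conclusion of~\cite{Ko} does not survive, as is shown by the flat surface bundles of~\cite{KM}.

\section{Further Applications}

\subsection{Minimal foliations and formal metrics}

The leaves of the characteristic foliations are minimal for every associated metric~\cite{BK1}. Reading this backwards, we get a purely Riemannian statement.

\begin{corollary}
Suppose that a closed Riemannian four-manifold carries two orthogonal two-dimensional foliations with minimal leaves. Then its universal covering is contractible, or is diffeomorphic to $S^2\times\R^2$ or to $S^2\times S^2$.
\end{corollary}
\begin{proof}
After passing to a finite covering, both foliations $\FF_1$, $\FF_2$ are oriented. Let $\omega_j$ be the area form of $\FF_j$, extended by zero on the orthogonal complement. The form $d\omega_1$ vanishes on two vectors in $\FF_1$ and one in $\FF_2$ because the leaves of $\FF_1$ are minimal. It vanishes on one vector in $\FF_1$ and two in $\FF_2$ because $\FF_2$ is integrable. So $\omega_1$ is closed, and likewise $\omega_2$. Now apply Theorem~\ref{t:main}.
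\end{proof}

A closed oriented manifold is {\it geometrically formal} if it has a metric for which all products of harmonic forms are harmonic. Kotschick~\cite{K1} proved that in dimension four such a manifold has the real cohomology of a compact symmetric space. Diffeomorphism classifications were obtained by B\"ar~\cite{Baer} and Kotschick~\cite{K2} under assumptions of non-negative sectional or scalar curvature. For indefinite intersection forms we need no curvature assumption.

\begin{corollary}
A geometrically formal closed oriented four-manifold with indefinite intersection form is aspherical, or is diffeomorphic to $S^2\times S^2$ or to an $S^2$-bundle over $T^2$.
\end{corollary}
\begin{proof}
For a formal metric every harmonic form $\psi$ has constant length, because $\psi\wedge*\psi$ is harmonic. Choose a self-dual harmonic form $\omega_+$ and an anti-self-dual one $\omega_-$, both of length one. Then $\omega_+\wedge\omega_-=0$ and $\omega_+^2=-\omega_-^2$, so $(\omega_++\omega_-,\omega_+-\omega_-)$ is a symplectic pair. If the manifold is not aspherical, it is a flat $S^2$-bundle over a surface of some genus $h$. For $h=0$ this is $S^2\times S^2$. For $h>0$ there is a harmonic one-form without zeros, so that $4-4h=\chi=0$.
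\end{proof}

\subsection{Regular contact pairs}

Let $(\alpha,\beta)$ be a contact pair of type $(1,1)$ on a six-manifold $P$, see~\cite{BK2}. This means that $(d\alpha)^2=(d\beta)^2=0$ and that $\alpha\wedge d\alpha\wedge\beta\wedge d\beta$ has no zeros. The two Reeb vector fields generate an action of $\R^2$. We call the pair {\it regular} if this descends to a free action of a torus $\R^2/L$.

\begin{corollary}
The universal covering of a closed six-manifold with a regular contact pair of type $(1,1)$ is contractible, or is diffeomorphic to $S^3\times\R^3$ or to $S^3\times S^3$.
\end{corollary}
\begin{proof}
The pair $(\alpha,\beta)$ is a connection on a principal torus bundle $P\to M$, and its curvature is a symplectic pair $(\omega_1,\omega_2)$ on $M$. If $M$ is aspherical, so is $P$. Otherwise $\tM$ is $S^2\times\R^2$ or $S^2\times S^2$ with a product pair, by Theorem~\ref{t:main}. Up to sign, the boundary map $\partial\colon\pi_2(M)\to L\subset\R^2$ is given by integrating $(\omega_1,\omega_2)$, and so it is injective. The universal covering of $P$ is then a principal bundle over $\tM$ with group $\R^2/\operatorname{im}\partial$ whose boundary map is an isomorphism. Its total space is $S^3\times\R^3$ or $S^3\times S^3$ respectively.
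\end{proof}

\subsection{Symplectic pairs versus K\"ahler pairs}

We end by showing that the aspherical manifolds in Theorem~\ref{t:main} go well beyond complex surfaces and surface bundles. The point is that the formula for Luttinger surgery given in~\cite{ADK} respects a symplectic pair.

\begin{example}
Suppose that $M$ contains an open set $(\R/\Z)^2\times(-\varepsilon,\varepsilon)^2$, with coordinates $(x_1,x_2,y_1,y_2)$, on which $\omega_j=dx_j\wedge dy_j$. Let $\kappa$ be a smooth function which equals $0$ for $t\leq-\varepsilon/4$ and $1$ for $t\geq\varepsilon/4$. Put $u(y)=\kappa(y_1)$ for $y_2>0$, and $u(y)=0$ for $y_2\leq 0$. As a map to $\R/\Z$ this is smooth outside $Q=[-\varepsilon/2,\varepsilon/2]^2$, and there it depends locally on $y_1$ only. So for $n\in\Z$ the map which replaces $x_1$ by $x_1+nu(y)$ preserves both $\omega_1$ and $\omega_2$. Removing $(\R/\Z)^2\times Q$ and gluing it back by this map is a Luttinger surgery, and the result again carries a symplectic pair. The same holds with the indices interchanged.

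Fintushel, Park and Stern~\cite{FPS} found eight disjoint product tori in the product of two surfaces of genus $2$ such that surgeries of this kind, with $n=\pm 1$, kill the first homology. The meridians are null-homologous in the complement of the tori, and the eight surgery curves form a basis of its first homology. Using an arbitrary coefficient $n\geq 1$ in the last surgery, we obtain manifolds $M_n$ with symplectic pairs and with
$$
H_1(M_n;\Z)=\Z/n \ ,\qquad\chi(M_n)=4 \ ,\qquad\sigma(M_n)=0 \ .
$$
They contain compact leaves of genus $2$, so they are not $S^2\times S^2$ with a product pair. As $b_1(M_n)=0$, Theorem~\ref{t:main} shows that they are aspherical. This agrees with recent work of Baykur~\cite{Bay}, who proved the asphericity of several proposed candidates for an exotic $S^2\times S^2$. No $M_n$ is a surface bundle over a closed oriented surface. A complex structure on $M_n$ would be of general type with $c_1^2=8$ and $c_2=4$. Such surfaces form finitely many deformation types, so only finitely many of the $M_n$ can be complex.
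\end{example}

Our arguments leave two questions open. The first is whether the universal covering in the aspherical case is always diffeomorphic to $\R^4$. The second concerns four-manifolds which are symplectic for both orientations, with no relation assumed between the two forms. The proof of Proposition~\ref{p:CR} needs one metric which is almost K\"ahler for both, and so says nothing about this more general situation.

\end{document}
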